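\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newcommand{\prob}{\mathbf{P}}

\title[Proper powers via commuting pairs]{Random walks and proper powers in hyperbolic groups: a short proof via commuting pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De la Salle proved that a finitely supported symmetric random walk on a hyperbolic group is at a proper power at time $n$ with probability at most $P(n)\rho^n$, where $P$ is a polynomial and $\rho$ is the spectral radius. We give a short proof that uses only the thinness of triangles and the Cauchy--Schwarz inequality. The idea is that a word representing a proper power can be cut cyclically into two pieces that almost commute. The proof does not need symmetry, which answers a question of de la Salle.
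\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a hyperbolic group $\Gamma$. Let $g_n=s_1\cdots s_n$, where the $s_k$ are independent with law $\mu$, and let $\rho$ be the norm of the convolution operator $\lambda(\mu)$ on $\ell^2(\Gamma)$. A \emph{proper power} is an element $h^q$ with $h\in\Gamma$ and $q\ge2$. This includes all elements of finite order.

\begin{thmA}[de la Salle \cite{dlS}]
Suppose that $\mu$ is symmetric and that its support generates $\Gamma$ and contains the identity $e$. Then there is a polynomial $P$ such that
\[
\prob(g_n\text{ is a proper power})\le P(n)\rho^n .
\]
\end{thmA}

\subsection*{Previous work}
Estimates of this kind are used to prove strong convergence of random representations. For free groups they are due to Friedman \cite[Lemma 2.4]{F} for the simple random walk, and to Magee and de la Salle \cite{MS} in general. Magee, Puder and van Handel \cite[Section 5]{MPvH} treated surface groups. Barbieri and Jezernik \cite{BJ} recently proved related estimates for free products of finite groups.

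To my knowledge, the only previous proof for all hyperbolic groups is the one in \cite{dlS}. Like its predecessors, it writes a proper power as $gh^qg^{-1}$ with little cancellation, splits the walk into five pieces representing $g,h,h^{q-2},h,g^{-1}$, and sums over $g$, $h$ and $q$. This requires:
\begin{itemize}
\item a stopping-time surgery that forces the walk through prescribed points \cite[Lemma 2.1]{dlS};
\item two normal form lemmas, for conjugates and for powers, the second of which rests on the local-to-global theorem for local geodesics \cite[Lemmas 2.2 and 2.3]{dlS};
\item a separate estimate for conjugacy classes, to handle short $h$ \cite[Lemma 2.4]{dlS};
\item the theorem that cyclic subgroups are undistorted, to bound $q$.
\end{itemize}

\subsection*{What is new}
The proof below uses none of these ingredients. We cut the \emph{cyclic} word $s_1\cdots s_n$ into \emph{two} pieces, and retain only the fact that they \emph{commute} after a short correction. For a fixed cut the pieces are independent, and an element of infinite order commutes with only $O(n)$ elements of length $O(n)$. One application of Cauchy--Schwarz then finishes the proof. There is no sum over conjugators, roots or exponents. The complete argument is in Sections 2--4 and starts from the definition of hyperbolicity.

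The proof also gives a stronger statement. Fix a finite generating set $S$ with $e\in S=S^{-1}$, and an integer $\delta\ge1$ such that triangles in the Cayley graph are $\delta$-thin, as in (T) below. All logarithms are in base $2$.

\begin{thm}\label{main}
There is a constant $C$, depending only on $\delta$ and $\#S$, such that for every probability measure $\mu$ with support contained in $S$ and every $n\ge1$,
\[
\prob(g_n\text{ is a proper power})\le C\,n^{3+4\delta\log\#S}\,\|\mu^{*n}\|_2 .
\]
\end{thm}

Theorem A follows, because $\|\mu^{*n}\|_2=\|\lambda(\mu)^n\mathbf 1_{\{e\}}\|_2\le\rho^n$. In Theorem \ref{main} the polynomial does not depend on the weights of $\mu$, and $\mu$ need not be symmetric. Whether symmetry could be removed was left open in \cite[\S3.1]{dlS}. Section 5 shows that the exponential rate in Theorem \ref{main} is sharp for every $\mu$.

\subsection*{Borrowed ideas}
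The logarithmic estimate (L) below is classical \cite[III.H.1.6]{BH}. Using it in this problem, where errors of logarithmic length cost only a polynomial factor, is an idea of \cite{MPvH} that also underlies \cite{dlS}. Lemma \ref{cent} and the finite order case of Lemma \ref{cut} are variants of standard arguments on centralizers and torsion; compare \cite[III.$\Gamma$.3]{BH}. The infinite order case of Lemma \ref{cut} is a coarse form of the familiar fact that a closed curve winding at least twice around an annulus meets itself.

\section{Thin triangles}

Let $d$ be the path metric on the Cayley graph of $(\Gamma,S)$, on which $\Gamma$ acts isometrically on the left. Write $|x|=d(e,x)$ and $B_r=\{x\in\Gamma:|x|\le r\}$, so that $\#B_r\le(\#S)^r$. Let $Z(x)$ be the centralizer of $x$. Constants in $O(\cdot)$ depend only on $\delta$ and $\#S$.

We use the definition of hyperbolicity by thin triangles \cite[III.H.1.16--17]{BH}:
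\begin{itemize}
\item[(T)] If $0\le t\le\frac12\bigl(d(o,y)+d(o,z)-d(y,z)\bigr)$, then the points at distance $t$ from $o$ on any two geodesics $[o,y]$ and $[o,z]$ are within $\delta$ of each other.
\end{itemize}
Applying (T) at both ends of a side of a geodesic triangle shows that this side lies within $\delta$ of the union of the other two. This has two standard consequences.
\begin{itemize}
\item[(Q)] Each side of a geodesic quadrilateral lies within $2\delta$ of the union of the other three.
\item[(L)] If $\ell\ge1$ and consecutive terms of $y_0,\dots,y_\ell\in\Gamma$ are at distance at most $1$, then each point of a geodesic $[y_0,y_\ell]$ is within $\delta\log(4\ell)$ of some $y_i$.
\end{itemize}
For (Q), draw a diagonal. For (L), we show that the distance is at most $(k+1)\delta$ when $\ell\le2^k$. This is clear for $k=0$, and the triangle with vertices $y_0,y_{\lceil\ell/2\rceil},y_\ell$ gives the induction step. Now take $k=\lceil\log\ell\rceil$.

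\section{Two lemmas}

Put $K=8\delta(\#S)^{2\delta}$.

\begin{lem}\label{cent}
Let $r\ge1$ be an integer.
\begin{itemize}
\item[(i)] Let $y\in\Gamma$ with $|y|\ge2r+6\delta$, and let $p$ be the vertex of a geodesic $[e,y]$ with $|p|=r+3\delta$. Then $cp$ is within $2\delta$ of $[e,y]$ for every $c\in Z(y)\cap B_r$.
\item[(ii)] If $x\in\Gamma$ has infinite order, then $\#(Z(x)\cap B_r)\le Kr$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $cy=yc$, the geodesics $[e,y]$ and $c[e,y]$ are opposite sides of a quadrilateral whose other sides, $[e,c]$ and $y[e,c]$, have length at most $r$. The point $cp$ lies on $c[e,y]$, at distance at least $r+3\delta$ from both ends. It is therefore at distance at least $3\delta$ from the two short sides. Apply (Q).

(ii) Balls are finite, so some power $y$ of $x$ has $|y|\ge2r+6\delta$. Take $p$ as in (i), and let $c\in Z(x)\cap B_r\subset Z(y)\cap B_r$. Since $|cp|\le2r+3\delta$, part (i) puts the vertex $cp$ within $2\delta$ of one of the first $2r+5\delta+1$ vertices of $[e,y]$. This leaves at most $(2r+5\delta+1)\,\#B_{2\delta}\le Kr$ possibilities for $cp$, and hence for $c$.
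\end{proof}

\begin{lem}\label{cut}
For each $n\ge1$ there is a positive integer $R\le4\delta\log n+O(1)$ with the following property. Let $s_1,\dots,s_n\in S$, with indices read modulo $n$, and suppose that $x=s_1\cdots s_n$ is a proper power.
\begin{itemize}
\item[(a)] If $x$ has finite order, then $s_{i+1}\cdots s_{i+n}\in B_R$ for some $0\le i<n$.
\item[(b)] If $x$ has infinite order, then there are $0\le i<n$, $\;i\le j<i+n$ and $b\in B_R$ such that the two elements
\begin{equation}\label{uv}
u=s_{i+1}\cdots s_j\,b,\qquad v=b^{-1}s_{j+1}\cdots s_{i+n}
\end{equation}
commute and both have infinite order.
\end{itemize}
\end{lem}

\begin{proof}
Consider the path $w_k=s_1\cdots s_k$, $k\ge0$. It satisfies $w_0=e$ and $w_{k+n}=xw_k$.

(a) Let $m$ be the midpoint of a geodesic $[e,x]$. Then $x^{-1}m$ is the midpoint of a geodesic $[e,x^{-1}]$. Let $z$ be a longest element of the finite group $\langle x\rangle$. Then $d(x^{\pm1},z)\le|z|$, so (T) applies with $o=e$, $y=x^{\pm1}$ and $t=|x|/2$. It shows that $m$ and $x^{-1}m$ are within $\delta$ of the same point of $[e,z]$. Hence $d(m,xm)\le2\delta$. By (L), some $w_i$ is within $\delta\log(4n)$ of $m$, and so
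\[
|s_{i+1}\cdots s_{i+n}|=d(w_i,xw_i)\le2\delta+2\delta\log(4n).
\]
The left side depends only on $i$ modulo $n$.

(b) Write $x=h^q$ with $q\ge2$. Since $h$ has infinite order, the coset
\[
H=h\langle x\rangle=\{h^k:k\equiv1\bmod q\}
\]
contains neither $e$ nor $x$. Let $c$ be a shortest element of $H$, and put $r=|c|\ge1$. We show that the path $(w_k)$ passes close to its translate by $c$.

Let $N\ge1$ be the least integer with $|x^N|\ge2r+6\delta$. The $N$ distinct elements $e,x,\dots,x^{N-1}$ lie in $Z(x)\cap B_{2r+6\delta}$, so $N=O(r)$ by Lemma \ref{cent}(ii). By Lemma \ref{cent}(i), there is $p\in[e,x^N]$ with $cp$ within $2\delta$ of $[e,x^N]$. By (L), every point of this geodesic is within $\delta\log(4Nn)$ of one of $w_0,\dots,w_{Nn}$. Taking $w_i$ near $p$ and $w_j$ near $cp$, and setting $b=w_j^{-1}cw_i$, we get
\begin{equation}\label{b}
|b|=d(w_j,cw_i)\le2\delta+2\delta\log(4Nn)\le2\delta\log(rn)+O(1).
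\end{equation}

We have $w_jbw_i^{-1}\in H$. This remains true, with the same $b$, if $i$ or $j$ is changed by a multiple of $n$, because $xH=Hx=H$. So we may assume that $0\le i<n$ and $i\le j<i+n$. The minimality of $c$ now gives
\[
r\le|w_jbw_i^{-1}|\le3n+2\delta\log(rn)+O(1).
\]
As $2\delta\log r\le r/2+O(1)$, this forces $r=O(n)$. Then \eqref{b} gives $|b|\le4\delta\log n+O(1)$.

Finally, write $w_jbw_i^{-1}=h^k$, where $k\ne0,q$. Then $u=w_i^{-1}w_jb=w_i^{-1}h^kw_i$ and $uv=w_i^{-1}h^qw_i$, so $v=w_i^{-1}h^{q-k}w_i$. Thus $u$ and $v$ are nonzero powers of the same element of infinite order.
\end{proof}

\section{Proof of Theorem \ref{main}}

We take a union bound over the outcomes of Lemma \ref{cut}. For each fixed $i$, the rotated product $s_{i+1}\cdots s_{i+n}$ (indices modulo $n$) has law $\mu^{*n}$. It therefore lies in $B_R$ with probability at most $\#B_R\,\|\mu^{*n}\|_2$.

Now fix $i,j,b$ in the ranges of Lemma \ref{cut}(b), and define $u,v$ by \eqref{uv}. These random elements lie in $B_{n+R}$, and they are independent because they involve disjoint sets of steps. Their laws $\alpha,\beta$ satisfy $\alpha*\beta=\mu^{*n}$. Moreover, as for any nonnegative functions,
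\begin{equation}\label{super}
\|\alpha\|_2^2\,\|\beta\|_2^2=\sum_x\sum_{yz=x}\alpha(y)^2\beta(z)^2\le\sum_x\Bigl(\sum_{yz=x}\alpha(y)\beta(z)\Bigr)^2=\|\alpha*\beta\|_2^2 .
\end{equation}

Let $E$ be the set of ordered pairs of commuting elements of infinite order in $B_{n+R}$. By Lemma \ref{cent}(ii), each element occurs at most $K(n+R)$ times in each coordinate of $E$. So Cauchy--Schwarz and \eqref{super} give
\begin{align*}
\prob\bigl((u,v)\in E\bigr)=\sum_{(y,z)\in E}\alpha(y)\beta(z)
&\le\Bigl(\sum_{(y,z)\in E}\alpha(y)^2\Bigr)^{1/2}\Bigl(\sum_{(y,z)\in E}\beta(z)^2\Bigr)^{1/2}\\
&\le K(n+R)\,\|\alpha\|_2\|\beta\|_2\le K(n+R)\,\|\mu^{*n}\|_2 .
\end{align*}

There are $n$ choices of $i$ in (a), and $n^2\,\#B_R$ choices of $(i,j,b)$ in (b). Hence
\[
\prob(g_n\text{ is a proper power})\le\bigl(n+Kn^2(n+R)\bigr)\,\#B_R\,\|\mu^{*n}\|_2 .
\]
Since $R=O(n)$ and $\#B_R\le(\#S)^R=O(n^{4\delta\log\#S})$, the theorem follows. \qed

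\section{The exact exponential rate}

\begin{cor}
Let $\mu$ be any finitely supported probability measure on a hyperbolic group, and let $\pi_n$ be the probability that $g_n$ is a proper power. Then
\[
\limsup_{n\to\infty}\pi_n^{1/n}=\lim_{n\to\infty}\|\mu^{*n}\|_2^{1/n}.
\]
If $\mu(e)>0$, the upper limit is a limit.
\end{cor}

\begin{proof}
By \eqref{super}, the sequence $\|\mu^{*n}\|_2$ is supermultiplicative, so the limit on the right exists by Fekete's lemma. Theorem \ref{main}, with any $S$ containing the support of $\mu$, gives the upper bound. For the lower bound, $g_{2n}$ is a product of two independent copies of $g_n$, and it is a square whenever they are equal. Thus $\pi_{2n}\ge\|\mu^{*n}\|_2^2$. The last assertion follows from $\pi_{2n+1}\ge\mu(e)\pi_{2n}$.
\end{proof}

For symmetric $\mu$ we have $\|\mu^{*n}\|_2^2=\prob(g_{2n}=e)$, so this rate is the decay rate of the return probability, as in \cite{dlS}. Without symmetry the two rates can differ. For a walk with drift on $\mathbf Z$ the return probability decays exponentially, while every element other than $\pm1$ is a proper power.

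\end{document}
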